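\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\tcov}{t_{\rm cov}}
\newcommand{\pim}{\pi_{\max}}

\begin{document}

\title[Parallel cover times under congestion]{Parallel cover times of congested random walks via a semimartingale decomposition of move counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $m$ tokens that perform random walks on a graph with $n$ vertices, where each vertex releases at most one token per round. This is the repeated balls-into-bins process of Becchetti, Clementi, Natale, Pasquale and Posta, who raised the problem of bounding its parallel cover time on regular graphs. Sharp bounds were known only for the complete graph under first-in first-out service. We prove that on every connected regular graph with $m=n$, under every queueing discipline and from every initial placement, all tokens visit all vertices within $O(\thit\log n)$ rounds with high probability, where $\thit$ is the maximal hitting time. This order is attained when each vertex starts with one token. For $m\ge n$, the worst possible slowdown of a token has order $(m/n)^2$, and random order of service reduces it to $m/n$. The main tool is an exact decomposition of the number of moves of a single token.
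\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to determine how long many random walks need to cover a regular graph when they must queue at its vertices. The second is to show that this question can be answered without estimating any queue length, by decomposing the process that counts the moves of one token.

The model is the \emph{repeated balls-into-bins process} \cite{BCNPP}. There are $m$ tokens on the $n$ vertices of a connected graph. In each round, every nonempty vertex selects one of its tokens and sends it to a random neighbor. The \emph{parallel cover time}, also called the traversal time, is the first time by which every token has visited every vertex. On the complete graph with first-in first-out (FIFO) service, it was shown to be $O(n\log^2n)$ for $m=n$ in \cite{BCNPP}. Los and Sauerwald \cite{LS} then obtained the sharp order $m\log m$ for $n\le m\le{\rm poly}(n)$.

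For general regular graphs, the best estimate known to us is that a FIFO token makes about $\sqrt t$ moves or more in $t$ rounds \cite{BCNPS}. This bounds the parallel cover time only by roughly the square of its value for free walks. Improving on this is among the open questions in \cite[Section 4]{BCNPP}. The obstacle identified there is that one seems to need to know where the empty vertices are, which is difficult even on a cycle.

Our main result is that, for $m=n$, congestion changes the parallel cover time of a regular graph by at most a universal constant factor. This holds even when an adversary decides which tokens are served.

The proof writes the move count of a token as the sum of the cumulative idleness of the \emph{whole} network, two nondecreasing terms, a bounded remainder and a martingale. The remainder is the Green potential of the other tokens, evaluated at the token in question. The locations of the empty vertices do not enter the idleness term, because a waiting token always sits at a nonempty vertex. Summing the same identity over all tokens shows that idleness accumulates linearly in time. Together, these two facts force every token to move at a linear rate.

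\subsection{Related work}

\emph{On repeated balls-into-bins.}
The process describes parallel random walks in the gossip model. Early analyses treat short time periods on complete and random graphs \cite{BCEG,EK}. On the complete graph, the maximum load is studied in \cite{BCNPP,LS}, and propagation of chaos and mixing in \cite{CP19,CP20}. The closest result to ours is the traversal bound of \cite[Section 5]{LS}, whose setting is that every move lands at a uniform vertex. We recover its upper bound as a special case.

It is conjectured in \cite{BCNPP} that the maximum load stays logarithmic on every regular graph. The usual deduction from such a bound charges $O(\log n)$ rounds to each move and needs FIFO service. Our approach avoids both this loss and this restriction.

\emph{On potentials for pairs of walks.}
Coppersmith, Tetali and Winkler \cite{CTW} used a symmetric potential built from hitting times to bound the meeting time of two tokens that an adversary moves one at a time; see also \cite[Chapter 3]{AF}. Our kernel is a normalization of theirs. We follow it through all meetings, allow simultaneous moves, and sum it over all partners of one token.

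\emph{On identities valid for all disciplines.}
Quadratic functions are a classical source of such identities for queueing networks \cite{BPT,KK}. On the complete graph, \cite{LS} relates the sum of squared loads to the number of empty bins, and Lemma \ref{lem:idle} is a version of that relation for graphs. The device of writing a counting process as a tractable main term, a non-predictable remainder and a martingale appears in renewal theory in \cite{DM}, where the remainder is a residual time.

\subsection{Paper organization and notation}

The model and the results are presented in \S\ref{sec:model}. The decomposition is derived in \S\ref{sec:dec}, and the results are proved in \S\ref{sec:proof}. The appendix verifies some standard properties of hitting times.

Throughout, $V$ is a set of size $n\ge3$, and $P$ is an irreducible transition matrix on $V$ that is reversible with respect to the probability vector $\pi$. Write $\pim=\max_y\pi(y)$. Let $p_{\max}$ and $p_{\min}$ be the largest and the smallest positive entry of $P$. For the chain with matrix $P$, let $\sigma_y\ge0$ be the first step at which it is at $y$, and put
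\[
H(x,y)=\E_x\sigma_y,\qquad H(\pi,y)=\sum_x\pi(x)H(x,y),
\]
\[
\thit=\max_{x,y}H(x,y),\qquad \tcov=\max_x\E_x\max_y\sigma_y .
\]
For simple random walk on a graph, $1/p_{\min}$ is the maximum degree, and $P$ is symmetric exactly when the graph is regular. Logarithms are natural.

\section{Model and main results}\label{sec:model}

\subsection{The token system}

There are $m\ge1$ tokens. Token $i$ has an \emph{itinerary} $(Y_i(k))_{k\ge0}$, which is a Markov chain with matrix $P$ started at a given vertex. The itineraries are independent. The number of moves of token $i$ by time $t$ is denoted by $N_i(t)$, with $N_i(0)=0$. Its position is $\xi_i(t)=Y_i(N_i(t))$.

In round $t=0,1,\ldots$, each vertex that holds a token selects exactly one of its tokens. Let $s_i(t)$ be the indicator that token $i$ is selected, so that
\[
N_i(t+1)=N_i(t)+s_i(t).
\]
Let $U_0,U_1,\ldots$ be i.i.d.\ uniform variables, independent of the itineraries, and set
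\[
\cF_t=\sigma\{\xi(r),\ r\le t;\ \ s(r),U_r,\ r<t\},\qquad \cG_t=\cF_t\vee\sigma(U_t).
\]
A \emph{discipline} is any selection rule under which $s(t)$ is $\cG_t$-measurable. It may therefore use the entire history and extra randomness, but not the future steps of the tokens. By induction on $t$,
\begin{equation}\label{eq:fresh}
\begin{gathered}
\text{given $\cG_t$, the sequences $(Y_i(N_i(t)+k))_{k\ge0}$, $1\le i\le m$,}\\
\text{are independent $P$-chains started at the vertices $\xi_i(t)$.}
\end{gathered}
\end{equation}

Two disciplines receive special attention. Under \emph{random order of service}, each vertex selects uniformly among its tokens, conditionally on $\cF_t$. Under \emph{FIFO}, each vertex selects a token that arrived earliest. Ties are broken arbitrarily, and a move along a loop counts as a new arrival.

Let $T_i$ be the first time by which $\xi_i$ has visited every vertex. The parallel cover time is $T=\max_iT_i$. The \emph{load} is
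\[
\rho=m\pim ,
\]
which equals $m/n$ when $P$ is symmetric. Stopping times always refer to the filtration $(\cF_t)$.

\subsection{Main theorems}

We begin with the setting of \cite{BCNPP}.

\begin{theorem}\label{th1}
There are universal constants $c,C>0$ with the following property. Let $P$ be simple random walk on a connected regular graph with $n\ge9$ vertices, let $m=n$, and fix any discipline. For every initial placement,
\[
\PP(T>C\thit\log n)\le n^{-2},
\]
and for every $t\ge C\thit\log n$,
\[
\PP\big(\min_iN_i(t)<ct\big)\le n^{-2}.
\]
If each vertex starts with one token, then
\[
\PP(T\le c\,\thit\log n)\le e^{-\sqrt n/60}.
\]
\end{theorem}

Starting with one token per vertex, $T$ thus has order $n^2\log n$ on the cycle and $n\log^2n$ on the two-dimensional torus. It has order $n\log n$ on hypercubes, regular expanders and tori of fixed dimension at least three. These are the orders for $n$ walks that never wait. See \cite{AF,LP} for the hitting and cover times of these graphs.

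The upper bounds follow from an inequality that holds for every $m$. It involves a \emph{slowdown factor} $\kappa$, defined in four cases:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
case & discipline & matrix $P$ & $\kappa$\\ \hline
(A) & arbitrary & symmetric & $(1+\rho)\big(1+\frac{2m}{n-2}\big)$\\
(R) & random order & reversible & $2+\rho$\\
(F1) & FIFO & reversible & $(3+\rho)/p_{\min}$\\
(F2) & FIFO & symmetric & $np_{\max}(2+\rho)$
\end{tabular}
\end{center}

\begin{theorem}\label{th2}
In each of the four cases, for every initial placement, token $i$ and stopping time $\tau$,
\begin{equation}\label{eq:main}
\E\tau\le\kappa\,\big(\E N_i(\tau)+5\thit\big).
\end{equation}
Moreover, $\E T_i\le6\kappa\tcov$, and for all $u\ge0$ and integers $t\ge0$,
\begin{gather}
\PP\big(T>18\kappa\thit(\log(mn)+u+1)\big)\le e^{-u},\label{eq:cover}\\
\PP\Big(N_i(t)<\frac{t}{144\kappa}\Big)\le2\exp\Big(-\frac{t}{864\kappa\thit}\Big).\label{eq:speed}
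\end{gather}
\end{theorem}

Case (R) covers every connected graph, and case (F1) gives the same order on every graph of bounded degree. In the model of \cite{LS}, all entries of $P$ equal $1/n$ and $\thit=n$. There, case (F2) gives $T=O(m\log m)$ for $m\ge n$.

The last theorem gives lower bounds.

\begin{theorem}\label{th3}
\begin{enumerate}
\item[(i)] Let $P$ be symmetric and $m\ge n\ge9$. Suppose that each vertex starts with at least $\lfloor m/n\rfloor$ tokens. Under any discipline,
\[
\PP\big(T\le\tfrac1{16}\thit\log m\big)\le e^{-\sqrt m/60}.
\]
\item[(ii)] Suppose that all tokens start at a vertex that attains $\tcov$. Under any discipline, $\E T\ge\rho(\tcov-\thit)$.
\item[(iii)] Let $P$ be symmetric with zero diagonal, and let $m\ge n$. Suppose that token $1$ is selected only when it is alone at its vertex. Then every stopping time $\tau$ satisfies
\[
\E\tau\ge2\rho\Big(\rho-\frac2n\Big)\E N_1(\tau)-18\rho^2\thit .
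\]
\end{enumerate}
\end{theorem}

Apply part (iii) to the time of the $k$-th move of token $1$, and let $k\to\infty$. This shows that the factor $\kappa\sim2\rho^2$ in case (A) is asymptotically exact as $n,\rho\to\infty$.

Next, suppose that $n\le m\le{\rm poly}(n)$ and that the graph is regular with $\tcov\asymp\thit\log n$. This holds for complete graphs and for all the examples above except the cycle. Theorems \ref{th2} and \ref{th3} then determine the order of $\E T$ from the worst initial placement. It is $\rho\,\thit\log n$ under random order of service, and $\rho^2\thit\log n$ under the worst discipline.

\begin{remark}[About the assumptions]
Case (A) fails for general reversible $P$. On a star, two tokens can take turns leaving the center while a third token waits there forever. It also fails for general doubly stochastic $P$. Under the deterministic rotation of a cycle, $n$ tokens can circulate while one more token never moves.
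\end{remark}

\begin{remark}[About what remains open]
We do not prove the maximum load conjecture of \cite{BCNPP}. For FIFO on a $d$-regular graph, our slowdown factor has order $(1+\rho)\min\{d,\,n/d,\,1+\rho\}$. We expect that the minimum can be replaced by a constant, but have not proved this when all three of its terms are large. For $\rho\to\infty$ and $\tcov=o(\thit\log m)$, we also do not determine whether the full logarithmic factor in \eqref{eq:cover} is necessary.
\end{remark}

\section{A decomposition of the move counts}\label{sec:dec}

Define the Green kernel
\[
g(x,y)=H(\pi,y)-H(x,y),\qquad x,y\in V.
\]
The following facts are standard. A proof is given in the appendix.

\begin{lemma}\label{lem:green}
The kernel $g$ is symmetric, satisfies $|g|\le\thit$, and
\begin{equation}\label{eq:poisson}
\sum_zP(x,z)g(z,y)-g(x,y)=1-\frac{1_{\{x=y\}}}{\pi(y)} .
\end{equation}
Furthermore, $\max_yH(\pi,y)\ge\thit/2$, and $1/\pi(y)\le1+\thit$ for all $y$. In particular, $\thit\ge n-1$.
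\end{lemma}

Let $b_y(t)$ be the indicator that vertex $y$ is nonempty at time $t$. Let $Q_i(t)$ be the number of tokens at $\xi_i(t)$, including token $i$. Put
\[
w(y)=\frac{\pim}{\pi(y)}\ge1,\qquad B(t)=\sum_yb_y(t)=\sum_js_j(t),\qquad J(t)=1-\pim B(t).
\]
When $P$ is symmetric, $w\equiv1$ and $J(t)$ is the fraction of empty vertices. In general, $J(t)$ may be negative. Define the following processes, where each summand is evaluated at time $r$:
\begin{align*}
I(t)&=\sum_{r<t}J,\\
K_i(t)&=\sum_{r<t}s_i\,w(\xi_i)(Q_i-1),\\
D_i(t)&=\sum_{r<t}\Big[(1-s_i)(w(\xi_i)-1)+s_i\sum_{y\ne\xi_i}P(\xi_i,y)w(y)b_y\Big].
\end{align*}
The process $I$ is the cumulative idleness of the network. The process $K_i$ is a weighted count of the tokens that token $i$ leaves behind when it moves. Both $K_i$ and $D_i$ are nondecreasing. The remainder will be
\begin{equation}\label{eq:R}
R_i(t)=\pim\sum_{j\ne i}g(\xi_i(t),\xi_j(t)),\qquad\text{so that}\quad |R_i(t)|\le\rho\,\thit .
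\end{equation}

\begin{lemma}\label{lem:dec}
Under any discipline, for every token $i$,
\begin{equation}\label{eq:dec}
(1+\rho-2\pim)N_i(t)=I(t)+K_i(t)+D_i(t)+R_i(t)-R_i(0)+M_i(t),
\end{equation}
where $M_i$ is an $(\cF_t)$-martingale with $M_i(0)=0$.
\end{lemma}

\begin{proof}
Fix $t$ and $j\ne i$, and write $x=\xi_i(t)$ and $y=\xi_j(t)$. Let $\Delta$ denote the increment from time $t$ to time $t+1$, and omit the argument $t$. We claim that
\begin{equation}\label{eq:pair}
\E[\Delta g(\xi_i,\xi_j)\mid\cG_t]
=(s_i+s_j)\Big(1-\frac{1_{\{x=y\}}}{\pi(x)}\Big)-s_is_j\frac{P(x,y)}{\pi(y)} .
\end{equation}
If neither token is selected, both sides vanish. If exactly one is selected, the claim follows from \eqref{eq:fresh}, \eqref{eq:poisson} and the symmetry of $g$. If both are selected, then $x\ne y$ and the two steps are conditionally independent. Two applications of \eqref{eq:poisson} give
\begin{align*}
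\sum_{x',y'}P(x,x')P(y,y')g(x',y')
&=\sum_{y'}P(y,y')\Big[g(x,y')+1-\frac{1_{\{y'=x\}}}{\pi(x)}\Big]\\
&=g(x,y)+2-\frac{P(y,x)}{\pi(x)} .
\end{align*}
By reversibility, the last fraction equals $P(x,y)/\pi(y)$. This proves \eqref{eq:pair}.

We now sum over $j\ne i$. Each nonempty vertex selects exactly one token, so
\begin{gather*}
\sum_{j\ne i}(s_i+s_j)=(m-2)s_i+B,\\
\sum_{j\ne i}(s_i+s_j)1_{\{\xi_j=x\}}=s_i(Q_i-1)+(1-s_i),\\
\sum_{j\ne i}s_is_j\frac{P(x,\xi_j)}{\pi(\xi_j)}=s_i\sum_{y\ne x}\frac{P(x,y)b_y}{\pi(y)} .
\end{gather*}
The term $1-s_i$ in the second line is present because, whenever token $i$ waits, another token is selected at $x$. Multiplying by $\pim$ yields
\begin{align*}
\E[\Delta R_i\mid\cG_t]
={}&(\rho-2\pim)s_i+1-J-s_iw(x)(Q_i-1)\\
&-(1-s_i)w(x)-s_i\sum_{y\ne x}P(x,y)w(y)b_y .
\end{align*}
Since $1-(1-s_i)w(x)=s_i-(1-s_i)(w(x)-1)$, this can be written as
\[
\E[\Delta R_i\mid\cG_t]=(1+\rho-2\pim)\Delta N_i-\Delta I-\Delta K_i-\Delta D_i .
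\]
Hence \eqref{eq:dec} holds with
\[
M_i(t)=\sum_{r<t}\big(\E[\Delta R_i(r)\mid\cG_r]-\Delta R_i(r)\big).
\]
This process has bounded increments. It is an $(\cF_t)$-martingale because $\cF_r\subset\cG_r\subset\cF_{r+1}$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

The upper bounds combine the decomposition with lower bounds on $I$ (Lemma \ref{lem:idle}) and on $K_i$ (Lemma \ref{lem:behind}). Theorem \ref{th3}(i) relies on a tail estimate for a free walk (Lemma \ref{lem:tail}).

\subsection{Preliminaries}

Let $\tau$ be a bounded stopping time. Optional stopping in \eqref{eq:dec}, together with $D_i\ge0$ and \eqref{eq:R}, gives
\begin{equation}\label{eq:basic}
\E I(\tau)+\E K_i(\tau)\le(1+\rho)\E N_i(\tau)+2\rho\,\thit .
\end{equation}

It suffices to prove \eqref{eq:main} and Theorem \ref{th3}(iii) for bounded stopping times. The general case follows by applying monotone convergence to $\tau\wedge t$, with $N_i(\infty)=\lim_tN_i(t)$.

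We will also restart the system. By \eqref{eq:fresh}, given $\cF_{t_0}$, the system from time $t_0$ onward is again a token system. It belongs to the same case (A), (R), (F1) or (F2). Under FIFO, the order already present at time $t_0$ serves as the rule for breaking the initial ties.

\subsection{Key lemmas and proof of the theorems}

In the first two lemmas, $\tau$ is a bounded stopping time.

\begin{lemma}\label{lem:idle}
The following hold under any discipline.
\begin{enumerate}
\item[(i)] $\E I(\tau)\ge-\rho\,\thit$.
\item[(ii)] If $P$ is symmetric, then
\[
(n-2)\E\tau\le(2m+n-2)\E I(\tau)+2m\rho\,\thit .
\]
\item[(iii)] If $P$ is symmetric with zero diagonal, then
\[
(n-2)\E\tau\ge(2m-2)\E I(\tau)-2m\rho\,\thit .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:behind}
\begin{enumerate}
\item[(i)] Under random order of service, $\E K_i(\tau)\ge\E\tau-\E N_i(\tau)$.
\item[(ii)] Under FIFO,
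\[
\E K_i(\tau)\ge p_{\min}\big(\E\tau-1-2\E N_i(\tau)\big)-2\rho\,\thit .
\]
\item[(iii)] Under FIFO with $P$ symmetric,
\[
\E K_i(\tau)\ge\E\tau-\E N_i(\tau)-np_{\max}\E I(\tau)-2\rho\,\thit .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tail}
If $P$ is symmetric and $n\ge9$, there is a vertex $v$ such that
\[
\PP_\pi(\sigma_v>u)\ge\tfrac1{30}e^{-8u/\thit},\qquad u\ge0 .
\]
\end{lemma}

These lemmas are proved in \S\ref{sec:p1}--\S\ref{sec:p3}. We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1. Inequality \eqref{eq:main}.} Let $\tau$ be bounded, and write $\nu=\E N_i(\tau)$.

In case (A), put $\kappa_0=1+2m/(n-2)$. Lemma \ref{lem:idle}(ii) gives $\E\tau\le\kappa_0(\E I(\tau)+\rho\,\thit)$. Since $K_i\ge0$, inequality \eqref{eq:basic} now yields
\[
\E\tau\le\kappa_0\big((1+\rho)\nu+3\rho\,\thit\big).
\]
In case (R), combine \eqref{eq:basic} with Lemmas \ref{lem:idle}(i) and \ref{lem:behind}(i) to get
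\[
\E\tau\le(2+\rho)\nu+3\rho\,\thit .
\]
In case (F1), the same argument with Lemma \ref{lem:behind}(ii) gives
\[
p_{\min}(\E\tau-1-2\nu)\le(1+\rho)\nu+5\rho\,\thit .
\]
In case (F2), we have $K_i\ge0$ and $np_{\max}\ge1$. Lemma \ref{lem:behind}(iii) and \eqref{eq:basic} therefore give
\begin{align*}
\E\tau-\nu&\le np_{\max}\big(\E I(\tau)+\E K_i(\tau)\big)+2\rho\,\thit\\
&\le np_{\max}\big((1+\rho)\nu+4\rho\,\thit\big).
\end{align*}
Each of these four bounds implies \eqref{eq:main} with the corresponding $\kappa$.

\emph{Step 2. Cover times.} The number $N_i(T_i)$ is at most the cover time of the itinerary $Y_i$, also on the event $\{T_i=\infty\}$. Since $\thit\le\tcov$, inequality \eqref{eq:main} gives $\E T_i\le6\kappa\tcov$.

Let $L=\lceil17\kappa\thit\rceil\le18\kappa\thit$. Fix a token $i$, a vertex $v$ and a time $t_0$, and let $\tau$ be the first $r\ge0$ with $\xi_i(t_0+r)=v$. By \eqref{eq:fresh}, the conditional expectation of $N_i(t_0+\tau)-N_i(t_0)$ given $\cF_{t_0}$ is at most $\thit$. Applying \eqref{eq:main} to the restarted system, and then Markov's inequality, we obtain
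\[
\PP(\tau>L\mid\cF_{t_0})\le\frac{6\kappa\thit}{L}\le\frac6{17}<\frac1e .
\]
Use this bound at $t_0=0,L,\ldots,(k-1)L$, and take a union bound over $i$ and $v$. The result is $\PP(T>kL)\le mne^{-k}$. The choice $k=\lceil\log(mn)+u\rceil$ proves \eqref{eq:cover}.

\emph{Step 3. Speed.} Let $h=\lfloor\thit\rfloor\ge\thit/2$. Repeat Step 2 with $\tau$ equal to the time that token $i$ needs for $h$ further moves. It follows that each block of $L$ rounds contains at least $h$ moves of token $i$ with conditional probability at least $11/17$.

Among the first $k$ blocks, the number of such blocks therefore stochastically dominates a binomial variable with parameters $k$ and $11/17$. By Hoeffding's inequality,
\[
\PP\big(N_i(kL)<kh/2\big)\le e^{-2k(5/34)^2}\le e^{-k/24}.
\]
For $t\ge L$, take $k=\lfloor t/L\rfloor\ge t/(36\kappa\thit)$ to obtain \eqref{eq:speed}. For $t<L$, the right side of \eqref{eq:speed} exceeds $1$.
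\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Let $v$ be given by Lemma \ref{lem:tail}, and let $u=\frac1{16}\thit\log m$. Let $q_i$ be the probability that the itinerary $Y_i$ does not visit $v$ at any step $k\le u$. Since $\pi$ is uniform,
\[
\sum_iq_i\ge\lfloor m/n\rfloor\,n\,\PP_\pi(\sigma_v>u)\ge\frac m2\cdot\frac1{30\sqrt m}=\frac{\sqrt m}{60}.
\]
Because $N_i(t)\le t$, the event $\{T\le u\}$ requires every itinerary to visit $v$ by step $u$. The itineraries are independent, so this has probability at most $\exp(-\sum_iq_i)$.

(ii) We may assume that $\E T<\infty$. By definition, $\pim\sum_iN_i(t)=t-I(t)$. Lemma \ref{lem:idle}(i) and monotone convergence give
\[
\pim\sum_i\E N_i(T)\le\E T+\rho\,\thit .
\]
Each $N_i(T)$ is at least the cover time of $Y_i$, whose mean is $\tcov$. Hence the left side is at least $\rho\,\tcov$.

(iii) Here $K_1\equiv0$. Also $w\equiv1$, so $D_1\le N_1$. For bounded $\tau$, optional stopping in \eqref{eq:dec} gives
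\[
\E I(\tau)\ge\Big(\rho-\frac2n\Big)\E N_1(\tau)-2\rho\,\thit .
\]
Insert this into Lemma \ref{lem:idle}(iii) to get
\[
\E\tau\ge\frac{2m-2}{n-2}\Big(\rho-\frac2n\Big)\E N_1(\tau)-\frac{6m}{n-2}\,\rho\,\thit .
\]
For $m\ge n\ge3$ we have $(m-1)/(n-2)\ge\rho$ and $m/(n-2)\le3\rho$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Case (A) applies with $\rho=1$ and $\kappa\le8$. The first assertion is \eqref{eq:cover} with $u=2\log n$. The second follows from \eqref{eq:speed} and a union bound over the tokens. The third is Theorem \ref{th3}(i).
\end{proof}

\subsection{Proof of Lemma \ref{lem:idle}}\label{sec:p1}

For (i), choose a vertex $v$ with $\pi(v)=\pim$, and put
\[
\Phi(t)=\pim\sum_jg(\xi_j(t),v).
\]
By \eqref{eq:poisson},
\[
\E[\Delta\Phi(t)\mid\cG_t]=\pim B(t)-b_v(t)\ge-J(t).
\]
Since $g(x,v)-g(x',v)=H(x',v)-H(x,v)$, we have $|\Phi(t)-\Phi(0)|\le\rho\,\thit$. Optional stopping now gives
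\[
\E I(\tau)\ge-\E[\Phi(\tau)-\Phi(0)]\ge-\rho\,\thit .
\]

For (ii) and (iii), let $P$ be symmetric, and sum \eqref{eq:dec} over all tokens. In each round, the increments of $\sum_iN_i$, $\sum_iK_i$ and $\sum_iD_i$ are respectively
\[
B=n(1-J),\qquad m-B,\qquad \Gamma:=\sum_{x\ne y}b_xP(x,y)b_y .
\]
Moreover,
\[
\Big(1+\rho-\frac2n\Big)B-mJ-(m-B)-\Gamma=2n-2-(2m+2n-2)J-\Gamma .
\]
By optional stopping and \eqref{eq:R}, it follows that
\begin{equation}\label{eq:sum}
\Big|\,\E\sum_{r<\tau}\big[2n-2-(2m+2n-2)J(r)-\Gamma(r)\big]\Big|\le2m\rho\,\thit .
\end{equation}

The rows of $P$ sum to one, so $\Gamma\le B=n-nJ$. The bracket in \eqref{eq:sum} is thus at least $n-2-(2m+n-2)J$, which proves (ii).

If $P$ has zero diagonal, use $b_xb_y\ge b_x+b_y-1$ and the fact that $P$ is doubly stochastic. This gives $\Gamma\ge2B-n=n-2nJ$. The bracket is then at most $n-2-(2m-2)J$, which proves (iii).
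\qed

\subsection{Proof of Lemma \ref{lem:behind}}\label{sec:p2}

Under random order of service, $\E[s_i(r)\mid\cF_r]=1/Q_i(r)$. Therefore
\[
\E[s_i(r)(Q_i(r)-1)\mid\cF_r]=\E[1-s_i(r)\mid\cF_r].
\]
Multiply by $1_{\{r<\tau\}}$, which is $\cF_r$-measurable, and sum over $r$. Since $w\ge1$, this proves (i).

For the rest of the proof, the discipline is FIFO. Define
\[
c_i(r)=\sum_zP(\xi_i(r),z)\,w(z)\,b_z(r).
\]

\emph{Step 1.} We show that
\begin{equation}\label{eq:fifo}
\E K_i(\tau)\ge\E\sum_{r<\tau}(1-s_i(r))c_i(r)-2\rho\,\thit .
\end{equation}
Let $\alpha(r)$ be the number of tokens that are selected in round $r$ and move to $\xi_i(r)$. If $s_i(r)=0$, these tokens arrive strictly later than token $i$. They therefore stay at that vertex until token $i$ has been selected.

Consider one stay of token $i$ at a vertex $y$. If it ends with a selection in a round $r'<\tau$, then the sum of $\alpha(r)$ over the earlier rounds of the stay is at most $Q_i(r')-1$. If the stay is still in progress at time $\tau$, the corresponding sum over $r<\tau$ is at most $m-1$. By Lemma \ref{lem:green},
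\[
(m-1)w(y)\le\rho/\pi(y)\le2\rho\,\thit .
\]
Adding over all stays gives the pathwise bound
\[
\sum_{r<\tau}(1-s_i(r))\,w(\xi_i(r))\,\alpha(r)\le K_i(\tau)+2\rho\,\thit .
\]
With $y=\xi_i(r)$, property \eqref{eq:fresh} and reversibility give
\[
w(y)\,\E[\alpha(r)\mid\cG_r]=\sum_zb_z(r)\frac{\pim P(z,y)}{\pi(y)}=\sum_zb_z(r)P(y,z)w(z)=c_i(r).
\]
The factor $1_{\{r<\tau\}}(1-s_i(r))w(\xi_i(r))$ is $\cG_r$-measurable. Taking expectations in the pathwise bound therefore proves \eqref{eq:fifo}.

\emph{Step 2.} Suppose that $r\ge1$ and $s_i(r-1)=0$. The vertex $y=\xi_i(r-1)=\xi_i(r)$ then released another token in round $r-1$. At time $r$, that token occupies a vertex $z$ with $P(y,z)>0$. Hence $c_i(r)\ge p_{\min}$.

There are at least $\tau-1-2N_i(\tau)$ values of $r\in[1,\tau-1]$ with $s_i(r-1)=s_i(r)=0$. Part (ii) now follows from \eqref{eq:fifo}.

\emph{Step 3.} If $P$ is symmetric, then exactly $nJ(r)\ge0$ vertices are empty at time $r$. Consequently $c_i(r)\ge1-np_{\max}J(r)$, and
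\[
\sum_{r<\tau}(1-s_i(r))c_i(r)\ge\tau-N_i(\tau)-np_{\max}I(\tau).
\]
Together with \eqref{eq:fifo}, this proves (iii).
\qed

\subsection{Proof of Lemma \ref{lem:tail}}\label{sec:p3}

By Lemma \ref{lem:green}, we have $\thit\ge8$, and there is a vertex $v$ with $H(\pi,v)\ge\thit/2$. Let $P_v$ be the restriction of $P$ to $V\setminus\{v\}$. This matrix is symmetric, and its eigenvalues $\beta_l$ lie in $(-1,1)$ because $P$ is irreducible. By the spectral theorem, there are weights $a_l\ge0$ with $\sum_la_l\le1$ such that
\[
\PP_\pi(\sigma_v>k)=\frac1n\langle\mathbf 1,P_v^k\mathbf 1\rangle=\sum_la_l\beta_l^k,\qquad H(\pi,v)=\sum_l\frac{a_l}{1-\beta_l}.
\]
The matrix $\sum_{k\ge0}P_v^k$ has nonnegative entries and row sums $H(x,v)\le\thit$. Thus each of its eigenvalues $1/(1-\beta_l)$ is at most $\thit$.

Let $a$ be the total weight of the indices $l$ with $1/(1-\beta_l)\ge\thit/4$. Then $\thit/2\le a\,\thit+\thit/4$, so $a\ge1/4$. For these indices,
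\[
\beta_l\ge1-4/\thit\ge e^{-8/\thit}.
\]
Given $u\ge0$, choose an even integer $k\in[u,u+2)$. All the terms $a_l\beta_l^k$ are nonnegative, and hence
\[
\PP_\pi(\sigma_v>u)\ge\PP_\pi(\sigma_v>k)\ge\tfrac14e^{-8k/\thit}\ge\tfrac14e^{-2}e^{-8u/\thit}.
\]
Since $4e^2<30$, the lemma follows.
\qed

\appendix
\section{Proof of Lemma \ref{lem:green}}

Both $H(\pi,y)$ and $H(x,y)$ lie in $[0,\thit]$, so $|g|\le\thit$. For $x\ne y$, a first-step analysis gives
\[
H(x,y)=1+\sum_zP(x,z)H(z,y).
\]
The formula for the mean return time gives
\[
\frac1{\pi(y)}=1+\sum_zP(y,z)H(z,y).
\]
These two identities imply \eqref{eq:poisson}. The second also shows that $1/\pi(y)\le1+\thit$. Taking $y$ with $\pi(y)\le1/n$ yields $\thit\ge n-1$.

Let $f_y=g(\cdot,y)$, which has mean zero under $\pi$. By \eqref{eq:poisson},
\[
\langle f_x,\,f_y-Pf_y\rangle_\pi=f_x(y)=g(y,x).
\]
By reversibility, the operator $f\mapsto f-Pf$ is self-adjoint and nonnegative on $L^2(\pi)$. Thus $g$ is symmetric and positive semidefinite. It follows that
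\[
|g(x,y)|\le\max_zg(z,z)=\max_zH(\pi,z).
\]
Finally, $H(x,y)=g(y,y)-g(x,y)\le2\max_zH(\pi,z)$ for all $x$ and $y$.
\qed

\end{document}
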